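\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\rank}{\mathop{\mathrm{rank}}}
\newcommand{\mlt}{\mathrm{mlt}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\ave}{\mathop{\mathrm{ave}}}
\begin{document}
\title{\bf Sample Size Thresholds and the Intractability of Maximum Likelihood in Gaussian AMP Chain Graph Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many observations are needed for the maximum likelihood estimate in a Gaussian AMP chain graph model to exist. When each block of responses has its own covariates, we show that the threshold equals a subspace packing number of the graph, up to a relative error that vanishes as the number of covariates grows. We deduce that the threshold is NP-hard to approximate within any constant factor and, under the exponential time hypothesis, cannot be approximated in polynomial time within a factor $|V|^{1/(\log\log|V|)^c}$, where $|V|$ is the number of variables. For large blocks, the limiting number of observations needed per covariate is not computable, even within a constant factor. We also prove that approximate maximization of the likelihood is NP-hard, even for well-conditioned sample covariance matrices. An appendix contains the results on subspace packings that these conclusions require.
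\end{abstract}

\section{Introduction}

Under the alternative Markov property (AMP) of \citet{amp}, a Gaussian chain graph model is a system of block-regressions, with zeros imposed on the regression coefficients and on the concentration matrices of the errors. \citet{de} fit these models by alternating generalized least squares with iterative proportional fitting. They secure the existence of the maximum likelihood estimate (MLE) by requiring as many observations as there are variables in a chain component and its parents together, however sparse the component may be. They also note that their algorithm carries no guarantee of reaching the global maximum. It is thus natural to ask how many observations are really needed, and whether another algorithm could give such a guarantee.

The first question has been studied for other graphical models. For path diagrams, including acyclic directed graphs, \citet{dfkp} give a simple formula for the sample size at which the likelihood becomes bounded. For undirected graphs there are bounds in terms of cliques, treewidth and rigidity \citep{buhl,uhler,gs,bs,bern}, and \citet{bern} state the complexity of computing the threshold as an open problem. We are not aware of an earlier NP-hardness result for the threshold in any class of Gaussian graphical models. As for the second question, the seemingly unrelated regressions of \citet{zellner} are AMP block-regressions, and \citet{dr} showed that their likelihood can have several modes.

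In this paper we show that both problems are intractable for AMP chain graphs. Section \ref{sec:models} introduces the models and a packing problem for subspaces. In section \ref{sec:ml} we prove that this packing problem governs the existence of the MLE, and we derive that the required sample size cannot be found efficiently, even very roughly, and that its limiting form is not computable. The same section treats global maximization. Section \ref{sec:example} presents a model that needs more observations than any of its cliques, and section \ref{sec:disc} discusses what remains open. The bounds for packing numbers are proved in the Appendix.

\section{Gaussian AMP chain graph models and subspace packings}
\label{sec:models}

Let $G$ be a chain graph with vertex set $V$. Its centered Gaussian AMP model specifies, for each chain component $\tau$ with parent set $\pa(\tau)$, that
\[
X_\tau\mid X_{\pa(\tau)}\sim\mathcal N\big(BX_{\pa(\tau)},\Omega^{-1}\big).
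\]
Here $B_{vu}=0$ unless $u\to v$ is an edge, and $\Omega$ is positive definite with $\Omega_{uv}=0$ for distinct $u,v$ not joined by an undirected edge \citep[\S5]{amp}. Let $X\in\R^{V\times n}$ hold $n$ independent observations and put $S=XX'/n$. Up to a constant and the factor $n$, the log-likelihood of the block-regression is
\begin{equation}\label{eq:lik}
\ell_n(B,\Omega)=\tfrac12\log|\Omega|-\tfrac12\tr[\Omega S(B)],
\end{equation}
where $S(B)=(X_\tau-BX_{\pa(\tau)})(X_\tau-BX_{\pa(\tau)})'/n$ depends on the data only through $S$. The {\em maximum likelihood threshold\/} $\mlt(G)$ is the smallest $n$ for which the likelihood attains its supremum almost surely. Throughout, ``almost surely'' means outside a Lebesgue null set of data matrices, so the true distribution plays no role. The condition of \citet{de} says that $\mlt(G)\le\max_\tau\{|\tau|+|\pa(\tau)|\}$.

We work with the following chain graphs. Let $H$ be an undirected graph on $\{1,\dots,N\}$, and attach to vertex $i$ a block of $k_i\ge1$ responses and $m_i\ge0$ covariates. Join two responses by an undirected edge if their blocks are equal or adjacent in $H$, and draw an arrow from each covariate to each response in its block. There are no other edges. We call the result $G(H,k,m)$, and we use scalars $k$ and $m$ when all blocks are alike. Its model consists of seemingly unrelated regressions whose errors follow an undirected graph. Put
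\[
s_i=k_i+m_i,\qquad \delta_i=\sum_{j\text{ adjacent to }i}k_j .
\]
Each covariate is a chain component without parents, and the MLE of its variance exists almost surely for all $n\ge1$. It therefore suffices to study \eqref{eq:lik} with $\tau$ the set of all responses, whether or not $H$ is connected.

A {\em packing\/} of $H$ in $\R^r$, $r\ge1$, is a family of linear subspaces $W_1,\dots,W_N$, possibly zero, such that $W_i\perp W_j$ whenever $i$ and $j$ are distinct and non-adjacent. For positive weights $w=(w_i)$ define
\begin{equation}\label{eq:rho}
\rho(w)=\max\Big\{\frac1r\sum_{i=1}^Nw_i\dim W_i\Big\},
\end{equation}
where the maximum is over all $r$ and all packings in $\R^r$ with $\dim W_i\le k_i$. It is attained, because we may assume that the $W_i$ span $\R^r$, which leaves finitely many values. We write $\rho_k(H)$ for the case $w_i=1$, $k_i=k$, and put $\rho_\infty(H)=\sup_k\rho_k(H)$.

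The packings with $r=1$ correspond to the cliques of $H$, so $\rho(w)$ is at least the weight of any clique. Packings generalize the orthogonal representations of \citet{lovasz}. In quantum information theory, $\rho_\infty(H)$ is known as the projective packing number of the complement of $H$ \citep{roberson,mrv}.

\section{Maximum likelihood estimation}
\label{sec:ml}

\subsection{The sample size threshold}

\begin{theorem}\label{thm:threshold}
Consider the model of $G=G(H,k,m)$.
\begin{enumerate}
\item[(a)] If $n<\rho(s)$, the likelihood is almost surely unbounded.
\item[(b)] If $n\ge\rho(s+\delta/2)$, then almost surely all sets $\{\ell_n\ge\mathrm{const}\}$ are compact, and the MLE exists.
\end{enumerate}
In particular,
\[
\rho(s)\le\mlt(G)\le\Big\lceil\Big(1+\max_i\frac{\delta_i}{2s_i}\Big)\rho(s)\Big\rceil .
\]
\end{theorem}
{\em Proof.} Order the rows of $X$ by blocks $X_i\in\R^{s_i\times n}$, with the responses first in each block. Let $B_i\in\R^{k_i\times m_i}$ hold the regression coefficients of block $i$, and let $C$ be block-diagonal with blocks $C_i=(I,-B_i)$. Then
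\begin{equation}\label{eq:likC}
2\ell_n(B,\Omega)=\log|\Omega|-\tr(C'\Omega C\,S).
\end{equation}

(a) Choose a packing in $\R^r$ with $\dim W_i\le k_i$ and $\sum_is_i\dim W_i>nr$, and fix any $X$. The families of matrices $\Gamma_i\in\R^{r\times s_i}$ with columns in $W_i$ form a linear space of dimension greater than $nr$. Hence some non-zero family satisfies $\sum_i\Gamma_iX_i=0$.

Let $T$ be block-diagonal with invertible blocks $T_i\in\R^{s_i\times s_i}$. Since $\rank\Gamma_i\le k_i$, for almost every $T$ the matrix $A_i$ formed by the first $k_i$ columns of $\Gamma_iT_i^{-1}$ has the same range as $\Gamma_i$, for all $i$. Then $\Gamma_iT_i^{-1}=A_iC_i$ for suitable $B_i$. The matrix $\Omega_0$ with blocks $A_i'A_j$ is non-zero and positive semidefinite, has the zeros required by $G$, and satisfies $\Omega_0CTX=0$. For the data $TX$, the trace in \eqref{eq:likC} is thus constant along $\Omega=I+t\Omega_0$, while the determinant tends to infinity with $t$.

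Let $\mathcal B$ be the Borel set of data with bounded likelihood. We have shown that $\{T\mid TX\in\mathcal B\}$ is a null set for every $X$. By Fubini's theorem, $T^{-1}\mathcal B$ is a null set for some $T$, and hence so is $\mathcal B$.

(b) Let $\mathcal K$ be the closed cone of positive semidefinite $V\times V$ matrices $\Theta$ whose blocks satisfy $\rank\Theta_{ii}\le k_i$, and $\Theta_{ij}=0$ for distinct non-adjacent $i,j$. It contains all matrices $C'\Omega C$. We claim that, almost surely, $\Theta X\neq0$ for every non-zero $\Theta\in\mathcal K$.

Fix $r\ge1$ and $d=(d_i)$ such that the semialgebraic set
\[
\mathcal K_{r,d}=\{\Theta\in\mathcal K\mid\rank\Theta=r,\ \rank\Theta_{ii}=d_i\text{ for all }i\}
\]
is not empty. Any of its elements has blocks $\Gamma_i'\Gamma_j$ with $\Gamma_i\in\R^{r\times s_i}$, and the ranges of the $\Gamma_i$ form a packing with dimensions $d_i$. Therefore $\sum_id_i(s_i+\delta_i/2)\le nr$. By positive semidefiniteness, $\Theta$ is determined by the ranges of the $\Theta_{ii}$ together with the restrictions of the bilinear forms $\Theta_{ij}$ to these ranges. It follows that
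\[
\dim\mathcal K_{r,d}\le\sum_id_i(s_i-d_i)+\sum_i\frac{d_i(d_i+1)}2+\sum_{\text{edges }ij}d_id_j
\le\sum_id_i\Big(s_i+\frac{\delta_i}2\Big)\le nr .
\]
The normalization $\tr\Theta=1$ lowers the dimension by one, and for each $\Theta$ the solutions $X$ of $\Theta X=0$ have codimension $nr$. So the semialgebraic set of such pairs $(\Theta,X)$ has dimension less than $n|V|$, and its projection to the data space is a null set \citep[\S2.8]{bcr}. There are finitely many pairs $(r,d)$, and the claim follows.

Outside the exceptional set, compactness of $\{\Theta\in\mathcal K\mid\tr\Theta=1\}$ yields $c>0$ with $\tr(\Theta S)\ge c\tr\Theta$ on $\mathcal K$. By \eqref{eq:likC},
\[
2\ell_n(B,\Omega)\le\log|\Omega|-c\tr\Omega-c\sum_i\tr(B_i'\Omega_{ii}B_i).
\]
If the left side is bounded below, the first two terms confine $\Omega$ to a compact set of positive definite matrices, and the last term then bounds $B$. \qed
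\bigskip

The compactness in part (b) is the kind of hypothesis under which \citet[Appendix]{de} analyse their algorithm. For a large class of graphs the theorem is explicit.

\begin{corollary}\label{cor:perfect}
If $H$ is perfect, then $\rho(w)$ is the largest weight of a clique of $H$.
\end{corollary}
{\em Proof.} For any packing, the numbers $\dim W_i/r$ sum to at most one over every set of pairwise non-adjacent vertices. In a perfect graph, every non-negative vector with this property is a convex combination of indicator vectors of cliques, the empty clique included \citep{chvatal}. \qed
\bigskip

For instance, let $H$ be a square grid of any size, with one response and $m$ covariates at each of its $N\ge2$ sites. Then the threshold lies between $2m+2$ and $2m+6$, whereas $|\tau|+|\pa(\tau)|=N(m+1)$.

\subsection{Hardness of approximating the threshold}

No comparable description is possible for general graphs. Given a chain graph $G$, an integer $n_0$ and a factor $\Lambda\ge1$, consider two alternatives:
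\begin{enumerate}
\item[(E)] the MLE exists almost surely for every $n\ge n_0$;
\item[(U)] the likelihood is almost surely unbounded for every $n\le\Lambda n_0$.
\end{enumerate}
The exponential time hypothesis asserts that satisfiability of 3-CNF formulas with $\mu$ clauses cannot be decided in time $2^{o(\mu)}$ \citep{ipz}.

\begin{theorem}\label{thm:hard}
The following hold already for the chain graphs $G(H,1,m)$.
\begin{enumerate}
\item[(a)] For every constant $\Lambda$, it is NP-hard to distinguish (E) from (U).
\item[(b)] Under the exponential time hypothesis, there is a constant $c$ such that no polynomial-time algorithm distinguishes (E) from (U) for $\Lambda=|V|^{1/(\log\log|V|)^c}$.
\end{enumerate}
\end{theorem}
{\em Proof.} Suppose we are given a graph $H$ on $N$ vertices and rational numbers $b\ge1$ and $a>3\Lambda b$. Put $G=G(H,1,N)$ and $n_0=\lceil2(N+1)b\rceil$, so that $|V|=N(N+1)$ and $n_0\le3(N+1)b$. If $\rho_1(H)\le b$, then $\rho(s+\delta/2)\le n_0$, and (E) holds by theorem \ref{thm:threshold}. If $H$ has a clique with at least $a$ vertices, then $\rho(s)\ge(N+1)a>\Lambda n_0$, and (U) holds. It suffices to show that these two properties of $H$ are hard to distinguish.

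(a) For every $\varepsilon>0$, it is NP-hard to distinguish graphs with a clique of at least $N/4$ vertices from graphs in which all cliques have at most $\varepsilon N$ vertices. This is a consequence of the 2-to-2 games theorem, which allows any constant below $1-1/\sqrt2$ in place of $1/4$ \citep{kms17,dkkms,kms18}. Fix an integer $q>12\Lambda$ and $\varepsilon<1/(q3^q)$. We may assume $N\ge q$, and we take $a=N/4$ and $b=N/q$.

If $\rho_1(H)>N/q$, an optimal packing has $r<q$ and contains more than $N/q$ lines. Pick a non-zero vector on each line. Two vectors with the same sign pattern in $\{-,0,+\}^r$ have a positive inner product, so each sign pattern defines a clique. One of these cliques has more than $\varepsilon N$ vertices. Hence $\rho_1(H)\le b$ for graphs of the second kind. Discretizations of this type are standard for orthogonal representations; see \citet{ch}.

(b) Apply corollary \ref{cor:eth} of the Appendix to a formula with $\mu$ clauses, and note that $\rho_1\le\rho_\infty$. If the resulting graph has $N<a$, the formula is unsatisfiable. Otherwise $2^h\le|V|\le2^{O(h\log\log\mu)}$ with $h$ of order $\mu/\log\mu$. Thus $\log\log|V|\ge\frac12\log\mu$ for large $\mu$, and $c=\kappa+2$ gives
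\[
\log(3\Lambda)=O\Big(\frac{h\log\log\mu}{(\log\mu)^{\kappa+2}}\Big)=o\big(\log(a/b)\big).
\]
So $a>3\Lambda b$ for large $\mu$. A polynomial-time algorithm would decide satisfiability in time $2^{o(\mu)}$. \qed
\bigskip

Both alternatives in theorem \ref{thm:hard} hold with probability one, so the difficulty is not due to exceptional data. Under the hypothesis of part (b), every efficiently computable sample size that guarantees existence of the MLE exceeds $\mlt(G)$, for some graphs, by a factor that is almost a power of the number of variables.

\subsection{Observations per covariate}

We now fix $H$ and let the blocks grow. A natural summary of the data requirements of $H$ is the number of observations needed per covariate of a block,
\[
c(H)=\lim_{k\to\infty}\ \lim_{m\to\infty}\frac{\mlt\big(G(H,k,m)\big)}m .
\]

\begin{theorem}\label{thm:undec}
The limits exist, and $c(H)=\rho_\infty(H)$. For no constant $\Lambda$ is there an algorithm, of whatever running time, that returns for every graph $H$ a rational number between $c(H)/\Lambda$ and $\Lambda c(H)$.
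\end{theorem}
{\em Proof.} By theorem \ref{thm:threshold},
\[
(k+m)\rho_k(H)\le\mlt\big(G(H,k,m)\big)\le(k+m+kN/2)\rho_k(H)+1 .
\]
The inner limit is therefore $\rho_k(H)$, which increases to $\rho_\infty(H)\le N$. An algorithm as in the statement, applied to the graphs of proposition \ref{prop:halt} with $2^j>\Lambda^2$, would solve the halting problem. \qed

\subsection{Global maximization}

Finally, we consider samples that meet the condition of \citet{de}. Let $K_p$ be the complete graph on $p$ vertices. The model of $G(K_p,1,1)$ consists of $p$ classical seemingly unrelated regressions with one covariate each. Every positive definite $S$ occurs as its sample covariance matrix for every $n\ge2p$. The proof below couples many copies of a bimodal bivariate likelihood of the kind found by \citet{dr}.

\begin{theorem}\label{thm:max}
There is a constant $c>0$ for which the following problem is NP-hard: given $p$ and a rational matrix $S$ with all eigenvalues in $[1/10,6]$, find a number within $cp$ of $\max\ell_n$ in the model of $G(K_p,1,1)$.
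\end{theorem}
{\em Proof.} For some $\gamma>0$, it is NP-hard to find, within $\gamma N$, the largest number of edges in a cut of a graph with $N$ vertices and degrees at most three \citep{bk}. Let such a graph have adjacency matrix $A$, $e$ edges and maximum cut $e^*$. Put $p=2N$ and
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
P=A\otimes Z,\qquad D_0=2I_N\otimes J .
\]
For a rational constant $0<\xi\le1/50$, to be chosen below, let
\[
S_{\pa(\tau),\pa(\tau)}=I,\qquad S_{\tau,\pa(\tau)}=D_0,\qquad S_{\tau,\tau}=5I+\xi P .
\]
For $\xi=0$ the eigenvalues of $S$ would be $3\pm2\sqrt2$. Since $\|P\|\le3$, they lie in $[1/10,6]$.

The matrix $B$ is diagonal, and $S(B)=I+D^2+\xi P$ with $D=D_0-B$. As $\Omega$ is unrestricted, $\max_\Omega\ell_n(B,\Omega)=-[F(B)+p]/2$ with $F(B)=\log|S(B)|$. The matrix $D$ is block-diagonal with blocks $D_i=\left(\begin{smallmatrix}x_i&2\\2&y_i\end{smallmatrix}\right)$, where $x_i$ and $y_i$ are free, and
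\[
f_i:=\log|I+D_i^2|=\log\big[16+(x_i-y_i)^2+(x_iy_i-3)^2\big].
\]
This function tends to infinity with $(x_i,y_i)$ and attains its minimum $\log16$ exactly at $x_i=y_i=\pm\sqrt3$. At these two points $M_i=(I+D_i^2)^{-1}$ takes the two values $M^\pm=\frac12I\pm\frac{\sqrt3}4J$.

Let $M=(I+D^2)^{-1}$ and $Y=M^{1/2}PM^{1/2}$. Then $F(B)=\sum_if_i+\log|I+\xi Y|$, where $\|Y\|\le3$ and $\tr Y=0$. From $|\log(1+u)-u+u^2/2|\le|u|^3$ for $|u|\le1/2$ we obtain, for every $B$,
\begin{equation}\label{eq:expand}
\Big|F(B)-\sum_if_i+\xi^2\sum_{\text{edges }ij}\tr(ZM_iZM_j)\Big|\le54\xi^3N .
\end{equation}
If $M_i,M_j\in\{M^+,M^-\}$, the trace in \eqref{eq:expand} is $1/8$ for equal and $7/8$ for opposite signs. Over such choices, the largest value of the sum over edges is $e/8+3e^*/4$.

For general $B$, let $u_i\le1$ be the operator norm distance from $M_i$ to the nearer of $M^\pm$. Replacing every $M_i$ by that matrix changes the sum over edges by at most $6\sum_iu_i$. Given $\eta>0$, there is $\zeta>0$, depending only on $\eta$, such that $u_i>\eta$ implies $f_i\ge\log16+\zeta$. If $6\xi^2\le\zeta$, then $f_i-6\xi^2u_i\ge\log16-6\xi^2\eta$ in all cases. Together with \eqref{eq:expand}, this gives
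\[
\Big|\min_BF(B)-N\log16+\xi^2\Big(\frac e8+\frac{3e^*}4\Big)\Big|\le(6\eta+54\xi)\xi^2N .
\]
A number within $cp$ of $\max\ell_n$ therefore determines $e^*$ within $[8\eta+72\xi+16c/(3\xi^2)]N$. Choosing $\eta$, then $\xi$, then $c$ small enough makes this less than $\gamma N/2$. \qed

\section{Example: Thirteen regressions}
\label{sec:example}

Index thirteen responses by the non-zero vectors in $\{-1,0,1\}^3$, taken up to sign, and join two of them if their vectors are not orthogonal. The nine responses whose vectors have a zero entry receive 299 covariates each, and the other four receive 199 each. The vectors are those of \citet{yuoh}, and the ratio $3:2$ of the block sizes comes from work on quantum contextuality \citep{ckb}. For the nine we have $s_i=300$ and $\delta_i=8$, and for the four we have $s_i=200$ and $\delta_i=9$.

The nine vectors split into three orthogonal triples such as $(1,0,0)$, $(0,1,1)$, $(0,1,-1)$, and the three coordinate vectors are also mutually orthogonal. Each of the six vectors with two non-zero entries is orthogonal to exactly two of the four, and every pair arises once. Hence a clique that contains $0,1,2,3,4$ of the four contains at most $3,3,2,1,1$ of the nine, respectively. The heaviest clique has weight $1100$ under $s$, and weight $1122$ under $s+\delta/2$.

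Packings with $r=2$ do no better than cliques, because the lines with angles in $[0,\pi/2)$ form a clique, as do those with angles in $[\pi/2,\pi)$. For $r\ge3$, the value in \eqref{eq:rho} is at most one third of the total weight, and the thirteen defining vectors attain this bound. Thus $\rho(s)=3500/3$ and $\rho(s+\delta/2)=3554/3$, and theorem \ref{thm:threshold} gives
\[
1167\le\mlt(G)\le1185 .
\]
The condition $n\ge|\tau|+|\pa(\tau)|$ would ask for $3500$ observations. On the other hand, with $n=1150$ the sample covariance matrix of every clique together with its parents is almost surely non-singular, and yet the likelihood is almost surely unbounded.

\section{Discussion}
\label{sec:disc}

Free regression coefficients let each residual vector move in an affine space. The likelihood diverges when the residuals can be moved into the kernel of a non-zero positive semidefinite matrix that respects the graph. For a matrix of rank $r$ this imposes $nr$ equations, and \eqref{eq:rho} compares their number with the number of coefficients available. When the graph is perfect, matrices of rank one are decisive, and few observations suffice for sparse models. In general, higher ranks matter, and theorems \ref{thm:hard} and \ref{thm:undec} exclude a tractable description of their effect.

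Theorem \ref{thm:max} shows that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time fitting algorithm can promise a nearly maximal likelihood for all data. This separates AMP models from LWF chain graph models, whose block-regressions have a concave log-likelihood in their canonical parameters. The theorem concerns the worst case over growing graphs and all sample covariance matrices. It does not conflict with the asymptotic results of \citet{de}, in which the graph is fixed and the model is correct.

We have not settled the complexity of the threshold for purely undirected graphs. Without covariates the two bounds of theorem \ref{thm:threshold} can be far apart, and our reductions do not apply. Nor have we obtained a fixed power of $|V|$ in theorem \ref{thm:hard}. Finally, theorem \ref{thm:threshold} does not cover covariates that are shared between blocks, although the intractability results of course extend to any class of chain graphs that contains ours.

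\section*{Appendix: Packings of consistency graphs}

A {\em test system\/} consists of a finite set of queries and a finite list $T$ of tests. Each test $t$ has a set $Q_t$ of queries and a finite set of accepted assignments $\alpha$ of values to $Q_t$. Its {\em consistency graph\/} \citep{fglss} has the pairs $(t,\alpha)$ as vertices, and two distinct vertices are adjacent if their assignments agree on all common queries. An assignment to all queries that passes every test gives a clique of size $|T|$.

Given a packing $(W_{t,\alpha})$ of this graph, let $U_q^x$ be the span of all $W_{t,\alpha}$ with $q\in Q_t$ and $\alpha(q)=x$. For fixed $q$, the spaces $U_q^x$ are mutually orthogonal. We write $\ave$ for a uniform average.

Our first test system comes from a 3-CNF formula. We identify a clause $C$ with its set of at most three variables, and we discard tautologies, so that exactly one assignment $z^C\in\F_2^C$ violates $C$. After adding unused variables if necessary, split the variables into $K$ groups $J_1,\dots,J_K$ of equal size $h$. For $u\in\F_2^{Kh}$ let $u_j$ be its part in $J_j$, and regard $\F_2^C$ and $\F_2^{J_j}$ as subspaces of $\F_2^{Kh}$.

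The queries are the variables $v$ and the pairs $(j,u)$ with $u\in\F_2^{J_j}$. The tests are the triples $t=(C,j,u)$ with $u\in\F_2^{J_j}$. Such a test has one accepted assignment for each $z\in\F_2^C\setminus\{z^C\}$ and each $x\in\F_2$, namely
\[
v\mapsto z_v\quad(v\in C),\qquad (j,u+y_j)\mapsto x+\langle y_j,z\rangle\quad(y\in\F_2^C).
\]
There are at most 14 of these. If $z$ satisfies the whole formula, then $v\mapsto z_v$, $(j,u)\mapsto\langle u,z\rangle$ passes every test. Let $H_1$ be the consistency graph.

The tests are a variant of the linearity test of \citet{blr}. Its analysis by matrix-valued Fourier coefficients goes back to \citet{iv}.

\begin{proposition}\label{prop:base}
If every assignment violates at least a fraction $\gamma$ of the clauses, then $\rho_\infty(H_1)\le(1-\varepsilon)|T|$ with $\varepsilon=\gamma/(2K+1)$.
\end{proposition}
{\em Proof.} Take a packing in $\R^r$. For fixed $t$ the spaces $W_{t,\alpha}$ are mutually orthogonal. Let $(1-\varepsilon_t)r$ be the dimension of their sum, and let $\varepsilon_C$ be the average of $\varepsilon_t$ over the tests with clause $C$. We must show that $\ave_C\varepsilon_C\ge\varepsilon$.

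Let $A_q$ be the symmetric orthogonal matrix that acts as $-1$ on $U_q^1$ and as $+1$ on its orthogonal complement. For $q\in Q_t$, it acts on $W_{t,\alpha}$ as $(-1)^{\alpha(q)}$. For $u,z\in\F_2^{Kh}$ put
\[
A(u)=A_{(1,u_1)}\cdots A_{(K,u_K)},\qquad \hat A(z)=\ave_u(-1)^{\langle u,z\rangle}A(u),
\]
and let $\pi(z)=\tr[\hat A(z)'\hat A(z)]/r\ge0$. Orthogonality of characters gives
\begin{equation}\label{eq:parseval}
\sum_z\pi(z)(-1)^{\langle y,z\rangle}=\ave_u\frac1r\tr[A(u)'A(u+y)] .
\end{equation}
The case $y=0$ shows that $\pi$ is a probability distribution on assignments.

Fix a clause $C$. For $y\in\F_2^C$ let $L(y)$ be the product of the $A_v$ with $y_v=1$, taken in a fixed order of the variables. The matrix
\[
A_{(j,u_j)}\,L(y_1+\dots+y_{j-1})\,A_{(j,u_j+y_j)}-L(y_1+\dots+y_j)
\]
vanishes on every $W_{t,\alpha}$ with $t=(C,j,u_j)$, because both terms act there as the same sign. Its rank is thus at most $\varepsilon_tr$. We apply this for $j=1,\dots,K$, working outwards from the middle of the product
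\[
A(u)'A(u+y)=A_{(K,u_K)}\cdots A_{(1,u_1)}\,A_{(1,u_1+y_1)}\cdots A_{(K,u_K+y_K)} .
\]
It follows that $A(u)'A(u+y)-L(y)$ has rank at most $r\sum_j\varepsilon_{(C,j,u_j)}$. Its operator norm is at most two, so \eqref{eq:parseval} differs from $\tr L(y)/r$ by at most $2K\varepsilon_C$.

The indicator of the event that $z$ violates $C$ is $\ave_{y\in\F_2^C}(-1)^{\langle y,z+z^C\rangle}$. Therefore
\[
\pi(C\text{ is violated})\le2K\varepsilon_C+\frac1r\tr\prod_{v\in C}\frac{I+(-1)^{z^C_v}A_v}2 .
\]
The product has norm at most one and vanishes on all $W_{t,\alpha}$ for every test $t$ with clause $C$. Its rank, and hence its trace, is at most $\varepsilon_Cr$. Averaging over $C$ gives $\gamma\le(2K+1)\ave_C\varepsilon_C$. \qed
\bigskip

We enlarge this gap by combining tests along walks in an expander, as \citet{afwz} did for cliques. For packings, the argument needs a change of inner product. The next result is a version of the rescaling theorems of \citet{barthe} and \citet{bcct}, and we include a proof along their lines. We write $\preceq$ for the positive semidefinite order.

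\begin{proposition}\label{prop:scale}
Let $w>0$, and let finitely many subspaces $W_i\subseteq\R^r$ satisfy $w\sum_i\dim(W_i\cap U)\le\beta\dim U$ for all subspaces $U$. For each $\beta'>\beta$ there is an invertible matrix $R$ such that the orthogonal projections $\Pi_i$ onto $RW_i$ satisfy $w\sum_i\Pi_i\preceq\beta'I$.
\end{proposition}
{\em Proof.} Omit zero subspaces, and let the columns of $Y_i$ be a basis of $W_i$. For positive definite $Q\preceq I$ define
\[
\Psi(Q)=w\sum_i\log|Y_i'QY_i|-\beta'\log|Q| .
\]
Write $Q=O\,\mathrm{diag}(q_1,\dots,q_r)\,O'$ with $O$ orthogonal and $1\ge q_1\ge\dots\ge q_r$. Going through the rows of $O'Y_i$ from the top, select greedily a set $E_i$ of $\dim W_i$ independent rows. Then $|E_i\cap\{j+1,\dots,r\}|$ is the dimension of the intersection of $W_i$ with the span of the last $r-j$ columns of $O$. Hence
\begin{equation}\label{eq:tails}
w\sum_i|E_i\cap\{j+1,\dots,r\}|\le\beta(r-j),\qquad0\le j<r .
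\end{equation}
Consider the maximum, over all families of sets $E_i$ of size $\dim W_i$ that satisfy \eqref{eq:tails}, of $\min_i\det((O'Y_i)_{E_i})^2$. This is a continuous positive function of $O$, so it is bounded below by some $c>0$. For a maximizing family, the Cauchy--Binet formula gives $|Y_i'QY_i|\ge c\prod_{j\in E_i}q_j$. As $-\log q_j$ is non-negative and non-decreasing in $j$, summation by parts in \eqref{eq:tails} yields
\[
\Psi(Q)\ge-(\beta'-\beta)\log|Q|-\mathrm{const}.
\]
Thus $\Psi$ attains its minimum at some $Q$. Put $R=Q^{1/2}$. For any vector $x$, the matrix $R(I-\theta xx')R$ is admissible for small $\theta\ge0$. The derivative of $\Psi$ along this path at $\theta=0$ is $\beta'x'x-w\sum_ix'\Pi_ix$, and it must be non-negative. \qed
\bigskip

Now place on $T$ a $\Delta$-regular multigraph whose transition matrix has operator norm at most $\lambda$ on the functions of mean zero. We form a new test system with one test for each of the $|T|\Delta^{l-1}$ walks $(t_1,\dots,t_l)$. This test has the queries $\bigcup_iQ_{t_i}$ and accepts an assignment if each $t_i$ accepts its restriction. Let $H_l$ be the consistency graph.

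\begin{proposition}\label{prop:walk}
If $\rho_\infty(H_1)\le(1-\varepsilon)|T|$ and $\lambda\le\varepsilon/56$, then
\[
\rho_\infty(H_l)\le(1-\varepsilon/4)^l\,|T|\Delta^{l-1}.
\]
\end{proposition}
{\em Proof.} Take a packing of $H_l$ in $\R^r$. Let $W_{t,\alpha}$ be the span of those of its spaces whose walk visits $t$ and whose assignment restricts to $\alpha$ on $Q_t$. These spans form a packing of $H_1$, and their intersections with any non-zero subspace $U$ form a packing in $U$. So proposition \ref{prop:scale} applies with $w=1/|T|$ and $\beta=1-\varepsilon$. It gives projections $\Pi_{t,\alpha}$ onto the spaces $RW_{t,\alpha}$ with
\begin{equation}\label{eq:mean}
\ave_t\sum_\alpha\Pi_{t,\alpha}\preceq(1-\varepsilon/2)I .
\end{equation}

Define operators on $r\times r$ matrices by $\Phi_t(Y)=\sum_\alpha\Pi_{t,\alpha}Y\Pi_{t,\alpha}$. In the Frobenius inner product they are positive semidefinite, with norm at most 14. Since $\Pi\otimes\Pi\preceq\Pi\otimes I$ for any orthogonal projection $\Pi$, \eqref{eq:mean} implies $\|\ave_t\Phi_t\|\le1-\varepsilon/2$.

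The space belonging to a walk and an assignment with restrictions $\alpha_1,\dots,\alpha_l$ is contained in $\bigcap_iW_{t_i,\alpha_i}$. Its image under $R$ is fixed pointwise by $\Pi_{t_l,\alpha_l}\cdots\Pi_{t_1,\alpha_1}$, so its dimension is at most the squared Frobenius norm of this product. Summing over the assignments, the total dimension belonging to the walk is at most $\tr[\Phi_{t_l}\cdots\Phi_{t_1}(I)]$.

Equip the matrix-valued functions on $T$ with the averaged Frobenius inner product. Let $\Phi$ act as $\Phi_t$ at the point $t$, let $\mathcal M$ be the transition operator of the walk, and let $\mathcal E$ be the projection onto the constant functions. Then
\[
\|\Phi^{1/2}\mathcal M\Phi^{1/2}\|\le\|\mathcal E\Phi\mathcal E\|+14\|\mathcal M-\mathcal E\|\le1-\frac\varepsilon2+14\lambda\le1-\frac\varepsilon4 .
\]
Let $\mathbf 1$ be the constant function with value $I$. By \eqref{eq:mean}, $\|\Phi^{1/2}\mathbf 1\|^2\le(1-\varepsilon/2)r$. The average of the above trace over all walks is therefore
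\[
\big\langle\Phi^{1/2}\mathbf 1,\,(\Phi^{1/2}\mathcal M\Phi^{1/2})^{l-1}\Phi^{1/2}\mathbf 1\big\rangle\le(1-\varepsilon/4)^l\,r,
\]
which proves the claim. \qed
\bigskip

We combine this with a PCP of nearly linear size. This way of passing from the exponential time hypothesis to an almost polynomial factor follows \citet{manu}.

\begin{corollary}\label{cor:eth}
There are constants $\kappa,c_1>0$ with the following property. From a 3-CNF formula with a sufficiently large number $\mu$ of clauses, one can construct a graph $H$ and rational numbers $a,b$ in time $2^{O(h\log\log\mu)}$, where $h$ is of order $\mu/\log\mu$, such that
\[
a\ge2^h,\qquad b\ge1,\qquad\log(a/b)\ge c_1h/(\log\mu)^{\kappa+1}.
\]
If the formula is satisfiable, $H$ has a clique of size $a$. Otherwise $\rho_\infty(H)\le b$.
\end{corollary}
{\em Proof.} By \citet{dinur}, there are positive constants $\kappa$ and $\gamma$, the latter rational, and a polynomial-time reduction to 3-CNF formulas with at most $\nu=\lceil\mu(\log\mu)^\kappa\rceil$ variables and clauses. It preserves satisfiability, and in the unsatisfiable case every assignment violates at least a fraction $\gamma$ of the new clauses.

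Apply our construction to the new formula with $K=\lceil(\log\mu)^{\kappa+1}\rceil$, $l=h=\lceil\nu/K\rceil$ and $\varepsilon=\gamma/(2K+1)$. Expanders of constant degree can be built in polynomial time on any number of vertices \citep[\S2]{dinur}. Adding loops and taking a power, we achieve $\lambda\le\varepsilon/56$ with $\Delta=K^{O(1)}$. Then $H=H_l$ has at most $\nu K2^h(14\Delta)^h=2^{O(h\log\log\mu)}$ vertices, and it can be built in time polynomial in this bound.

Put $a=|T|\Delta^{h-1}\ge2^h$ and $b=(1-\varepsilon/4)^ha\ge1$, so that $\log(a/b)\ge\varepsilon h/4$. A satisfying assignment yields a clique of size $a$, and propositions \ref{prop:base} and \ref{prop:walk} cover the other case. \qed
\bigskip

The last proposition rests on the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of \citet{mipre}; see also \citet[Theorem 3.2]{ms}. A {\em measurement system\/} of dimension $d$ assigns to each query $q$ mutually orthogonal projections $P_q^x$ on $\mathbb C^d$, one for each value $x$, with sum $I$. The theorem provides an algorithm that turns a Turing machine into a test system with finitely many values, in which each test $t$ asks two queries $q_t$ and $q'_t$, possibly equal, and for which the following holds.
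\begin{enumerate}
\item[(i)] If the machine halts, there is a measurement system in which, for all $t,x,y$, the projections $P_{q_t}^x$ and $P_{q'_t}^y$ commute, and their product is zero unless $t$ accepts $(x,y)$.
\item[(ii)] If it does not halt, then in every measurement system the sum of $\tr(P_{q_t}^xP_{q'_t}^y)/d$ over all $t$ and all accepted $(x,y)$ is at most $|T|/2$.
\end{enumerate}
The passage from such games to packings is due to \citet{mrv}, and \citet{mssv} prove a closely related undecidability result. We give the short argument for the version we need.

\begin{proposition}\label{prop:halt}
From a Turing machine and an integer $j\ge1$, one can compute a graph $H$ and an integer $a\ge1$ such that $\rho_\infty(H)\ge a$ if the machine halts, and $\rho_\infty(H)\le2^{-j}a$ otherwise.
\end{proposition}
{\em Proof.} For $j=1$, take the consistency graph of the above test system and $a=|T|$. In case (i), the ranges of the products $P_{q_t}^xP_{q'_t}^y$, viewed as real subspaces of $\R^{2d}$, form a packing. Their dimensions sum to $2d$ for each $t$, so $\rho_\infty(H)\ge|T|$. In case (ii), take any packing in $\R^r$. For each $q$, enlarge one of the spaces $U_q^x$ so that together they span $\R^r$, and let $P_q^x$ be the projections onto them. Then $\dim W_{t,(x,y)}\le\tr(P_{q_t}^xP_{q'_t}^y)$, so $\rho_\infty(H)\le|T|/2$.

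For general $j$ we take a strong power of this graph and $a=|T|^j$. In the strong product of $H$ and $H'$, two distinct pairs are non-adjacent if in some coordinate they are distinct and non-adjacent. Tensor products of packings show that $\rho_\infty$ of the product is at least $\rho_\infty(H)\rho_\infty(H')$. Conversely, given a packing $(W_{ii'})$ of the product, the spans $U_i=\sum_{i'}W_{ii'}$ form a packing of $H$, and for each $i$ the spaces $W_{ii'}$ form a packing of $H'$ in $U_i$. Hence $\rho_\infty$ is multiplicative. \qed

\end{document}
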